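\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\W}{\mathcal W}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\title[Slip boundary condition on approximate walls]{The friction law behind Babu\v{s}ka's paradox and an optimal-order penalty method for the three-dimensional Stokes equations under slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Stokes flow with slip in a smooth three-dimensional domain whose boundary is replaced by a triangulated surface of mesh size $h$.
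Impermeability of the facets is imposed exactly ($\epsilon=0$) or with a penalty parameter $\epsilon$.
We prove that, up to an error $O((h+\epsilon)^\gamma)$ for every $\gamma<1/2$, the flow obeys a Navier friction law on the smooth wall, with a tensor given explicitly by the dihedral angles.
This identifies the limit in the three-dimensional Babu\v{s}ka paradox.
For $\epsilon=0$ the limiting friction dominates the curvature of either sign, and it depends on the mesh even for a ball.
On quasi-uniform meshes it vanishes if and only if $h|\log\epsilon|\to0$.
We then show that a penalty measured in $H^{-1}$ of the boundary, combined with extrapolation when $k\ge2$, gives the optimal energy error $O(h^k)$ for finite elements of any degree $k$, using only the normal of the computational boundary.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $n$. The subject of this paper is the slip problem
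\begin{equation}\label{eq:slip}
\left\{\begin{aligned}
u-\nu\Delta u+\nabla p&=f&&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u\cdot n&=g&&\text{on }\Gamma,\\
(\sigma(u,p)n)_{\tan}&=\tau&&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
Here $\nu>0$, $D(u)=\frac12(\nabla u+(\nabla u)^T)$, $\sigma(u,p)=2\nu D(u)-pI$, and ``tan'' denotes the tangential part.
The datum $g$ has mean zero and $\tau$ is tangential. The zeroth-order term removes rigid motions from the kernel.

In a computation $\Omega$ is replaced by a domain $\Omega_h$, typically a polyhedron, and often the only normal at hand is the normal $n_h$ of $\Gamma_h=\partial\Omega_h$.
Imposing $u\cdot n_h=0$ may then lead to a wrong limit, even if the problem in $\Omega_h$ is solved exactly; see Verf\"urth \cite{Ver87}.
The phenomenon is named after Babu\v{s}ka's paradox for plates \cite{Bab63}.
It raises two questions. What is the wrong limit? Can the right one be computed at the optimal rate from $n_h$ alone?
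We answer both in three dimensions.

The first question has been studied mainly in the plane.
Maz'ya and Nazarov \cite{MaNa86} (plates) and Nazarov and Olyushin \cite{NaOl97} (the Lam\'e system) derived limit conditions for polygonal contours from the corner singularities.
Recent work on avoiding the plate paradox includes \cite{BaTs24,TWZ26}.
For fluids, Bucur, Feireisl and Ne\v{c}asov\'a \cite{BFN10} showed that limits of slip problems under quite general domain perturbations satisfy some friction law, described by a capacitary measure.
Their argument is one of compactness and does not give the law.
We know of no determination of it for polyhedral approximations in $\mathbb R^3$, where edges of many directions, some convex and some reflex, meet at the vertices.

On the second question, Knobloch \cite{Kno99} and B\"ansch and Deckelnick \cite{BaDe99} obtained the rates $O(h)$ and $O(h^{3/2})$ for linear and quadratic elements, assuming access to a better normal than $n_h$.
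Kashiwabara, Oikawa and Zhou \cite{KOZ16} analyzed the penalty term $\frac1\epsilon(u\cdot n_h-g,v\cdot n_h)_{\Gamma_h}$, which needs only $n_h$ (see also \cite{DiUr15}).
With reduced integration they proved $O(h)$ in two dimensions, but only $O(h^{1/2})$ in three.
The same gap remains for the Crouzeix--Raviart element \cite{KOZ19}.
They also pointed out a gap in the proof of the $O(h)$ estimate claimed in \cite{Ver87}.

Our results are as follows.
First, let $g=0$. For an edge $e$ of $\Gamma_h$, let $\pi-\theta_e$ be the interior dihedral angle and $m_e$ the unit vector that crosses $e$ along the wall.
Theorem \ref{thm:main} shows that the exact solution in $\Omega_h$ is close to the flow in $\Omega$ with the wall law
\begin{equation}\label{eq:law}
u\cdot n=0,\qquad(\sigma(u,p)n+2\nu Mu)_{\tan}=\tau,
\end{equation}
where $M$ is the density per unit area of the edge measure
\begin{equation}\label{eq:measure}
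\sum_e|\theta_e|\tanh\Big(\frac{|\theta_e|\,|\log\epsilon|}{\pi}\Big)\,m_e\otimes m_e\;\mathcal H^1|_e .
\end{equation}
For the exact constraint the hyperbolic tangent equals $1$.

Second, Theorem \ref{thm:limit} describes the limit $h\to0$.
With $\theta_e$ in place of its weight, \eqref{eq:measure} would converge to the shape operator $\W$ of $\Gamma$, as is known in discrete geometry \cite{CSM03}.
The fluid, however, loses energy at convex and reflex edges alike.
Hence for $\epsilon=0$ every limit satisfies $M\ge\W$ and $M\ge-\W$, and no regular family of polyhedra avoids the paradox.
With a penalty, on quasi-uniform meshes, it is avoided exactly when $h|\log\epsilon|\to0$.

The proof uses a corrector in the manner of Cioranescu and Murat \cite{CiMu97}.
The friction is produced at distances of order $\exp(-1/|\theta_e|)$ from the edges.
At that scale each edge is isolated and the flow is an explicit wedge flow, while the vertices can be cut out at a negligible cost.

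Finally, we turn to finite elements.
To leading order $n-n_h$ is the surface gradient of the gap between $\Gamma$ and $\Gamma_h$, so it is one order smaller in $H^{-1}$ than in $L^2$.
We therefore measure the penalty in $H^{-1}(\Gamma_h)$.
Theorem \ref{thm:fem} gives $O(h)$ in three dimensions for the elements and the regularity assumed in \cite[Section 5]{KOZ16}.
For isoparametric elements of degree $k$ and smooth data it gives $O(h^k)$.
Derivative stabilization of multipliers \cite{BrPi84,Bur14} and extrapolation in the penalty parameter \cite{Kin74} are known devices.
Their use to remove the error in the normal is, to our knowledge, new.

\section{Formulation of the Stokes problem with slip and friction}
We assume $\Gamma\in C^{2,1}$. Let $d$ be the signed distance to $\Gamma$, negative in $\Omega$, and $\Gamma(\delta)=\{|d|<\delta\}$.
Near $\Gamma$ we put $n=\nabla d$ and $\pr(x)=x-d(x)n(x)$.
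The shape operator $\W=\nabla n|_\Gamma$ is symmetric and $\W n=0$. For an open set $G$ let
\[
a_G(u,v)=(u,v)_G+2\nu(D(u),D(v))_G,\qquad b_G(v,q)=-(\dv v,q)_G.
\]
We write $a,b$ when $G=\Omega$ and $a_h,b_h$ when $G=\Omega_h$, and set $V_n=\{v\in H^1(\Omega)^3:v\cdot n=0\text{ on }\Gamma\}$.

Except in Section \ref{sec:fem}, we take $g=0$, $f\in L^3(\mathbb R^3)^3$ and $\tau\in L^\infty(\Gamma)^3$, normalized by $\|f\|_{L^3}+\|\tau\|_{L^\infty}\le1$.
Put $F(v)=(f,v)_\Omega+(\tau,v)_\Gamma$.
A \emph{friction tensor} is a bounded measurable field $M$ of symmetric positive semidefinite $3\times3$ matrices on $\Gamma$.
The weak form of the problem with wall law \eqref{eq:law} has a unique solution $(u_M,p_M)\in V_n\times L^2_0(\Omega)$:
\begin{equation}\label{eq:navier}
a(u_M,v)+b(v,p_M)+2\nu(Mu_M,v)_\Gamma=F(v)\quad\forall v\in V_n,\qquad\dv u_M=0.
\end{equation}
For $M=0$ this is the solution $(u,p)$ of \eqref{eq:slip}.

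\begin{lem}\label{lem:navier}
Let $M,M'$ be friction tensors. With constants depending on them only through their $L^\infty$-norms, we have for $2\le\ell<\infty$
\begin{gather}
\|u_M\|_{W^{1,\ell}(\Omega)}+\|p_M\|_{L^\ell(\Omega)}\le C_\ell,\label{eq:reg}\\
\|u_M-u_{M'}\|_{H^1(\Omega)}+\|p_M-p_{M'}\|_{L^2(\Omega)}\le C\|(M-M')u_M\|_{H^{-1/2}(\Gamma)}.\label{eq:cont}
\end{gather}
If $Mn=M'n=0$, then $u_M=u_{M'}$ if and only if $(M-M')u_M=0$ on $\Gamma$.
\end{lem}
\begin{proof}
By \cite[Theorems 2.1 and 2.2]{ACCG21}, the Stokes system with $u\cdot n=0$ and $2(D(u)n)_{\tan}+u=\tau'$ is well posed in $W^{1,\ell}\times L^\ell_0$ for forces in $L^{3\ell/(3+\ell)}(\Omega)$ and tangential $\tau'\in W^{-1/\ell,\ell}(\Gamma)$.
Apply this with the force $(f-u_M)/\nu$ and $\tau'=(\tau/\nu-2Mu_M+u_M)_{\tan}$.
The energy estimate bounds $\tau'$ in $L^4(\Gamma)\subset W^{-1/6,6}(\Gamma)$, which gives \eqref{eq:reg} for $\ell=6$.
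Then $u_M$ is bounded, and \eqref{eq:reg} follows for all $\ell$.

Subtracting the two weak forms gives \eqref{eq:cont}.
If $u_M=u_{M'}$, the pressures agree, so $((M-M')u_M,v)_\Gamma=0$ for all $v\in V_n$. The tangential field $(M-M')u_M$ therefore vanishes.
\end{proof}

\section{Polyhedral approximation}
\subsection{Triangulation and friction tensor}
We consider polyhedra $\Omega_h$ with the following properties, and $h$ is always sufficiently small.
\begin{enumerate}[(H1)]
\item $\Gamma_h$ carries a conforming triangulation $\mathcal S_h$ by flat triangles $S$ of diameter $h_S\le h$, whose angles are bounded below independently of $h$.
\item $\Omega_h$ arises from $\Omega$ by moving each $y\in\Gamma$ to $y+t_h(y)n(y)$, where $t_h$ is Lipschitz and $|t_h|+h_S|\nabla_\Gamma t_h|\le Ch_S^2$ on $\pr(S)$.
\end{enumerate}
The usual regular meshes with boundary vertices on $\Gamma$ satisfy (H2); see \cite[Appendix A]{KOZ16} and \cite[Section 3.3]{KOZ19}.
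We assume neither convexity nor quasi-uniformity.
At $y+t_hn$, the normal $n_h$ is parallel to $n-(I+t_h\W)^{-1}\nabla_\Gamma t_h$.
Hence $|n_h-n|\le Ch_S$ on $S$, and the surface elements satisfy $d\gamma_h=(1+O(h^2))\,d\gamma$.

The map $\Phi_h(x)=x+(1-|d(x)|/h)_+\,t_h(\pr x)\,n(x)$ takes $\Omega$ onto $\Omega_h$.
It is the identity outside $\Gamma(h)$, and $\|\nabla\Phi_h-I\|_{L^\infty}\le Ch$.
We write $\hat v=v\circ\Phi_h$.
By this change of variables, the trace, extension and Korn inequalities and the inf-sup condition for $H^1_0\times L^2_0$ hold in $\Omega_h$ uniformly in $h$.
Integration along normals gives, for small $\delta$,
\begin{equation}\label{eq:strip}
\|v\|_{L^2(\Omega\cap\Gamma(\delta))}\le C\delta^{1/2}\|v\|_{L^2(\Gamma)}+C\delta\|\nabla v\|_{L^2(\Omega)}.
\end{equation}

Let $e$ be an edge of length $h_e$, shared by the facets $S_e^\pm$, with interior dihedral angle $\omega_e=\pi-\theta_e$.
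Then $|\theta_e|\le Ch_e$, and $\sum_eh_e^2\le C$.
Choose an orthonormal frame $(b_e,m_e,l_e)$ with $l_e$ along $e$ and $b_e$ the inward bisector of the angle.
We use the cylindrical coordinates $(r,\vartheta,z)$ in which $e=\{r=0,\ 0\le z\le h_e\}$ and
\[
\hat r=\cos\vartheta\,b_e+\sin\vartheta\,m_e,\qquad\hat\vartheta=-\sin\vartheta\,b_e+\cos\vartheta\,m_e.
\]
The facets $S_e^\pm$ lie in $\{\vartheta=\pm\omega_e/2\}$. On $e$ we have $b_e=-n+O(h_e)$.

For small $\epsilon\ge0$ define
\begin{equation}\label{eq:Mh}
\kappa_e=|\theta_e|\tanh\Big(\frac{|\theta_e||\log\epsilon|}\pi\Big),\qquad
M_h=\frac1{2|S|}\sum_{e\subset S}h_e\kappa_e\,m_e\otimes m_e\quad\text{on }\pr(S),
\end{equation}
with $\kappa_e=|\theta_e|$ if $\epsilon=0$.
These are friction tensors with $|M_h|\le C$ and $|M_hn|\le Ch$.
Let $\W_h$ be defined like $M_h$, with $\theta_e$ in place of $\kappa_e$.

\subsection{Polyhedral problem with penalty}
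Let $X_h=H^1(\Omega_h)^3$ if $\epsilon>0$. If $\epsilon=0$, let $X_h$ be the subspace on which $v\cdot n_h=0$, and omit all terms containing a negative power of $\epsilon$. Put
\[
\tn v^2=\|v\|_{H^1(\Omega_h)}^2+\epsilon^{-1}\|v\cdot n_h\|_{L^2(\Gamma_h)}^2,\qquad
F_h(v)=(f,v)_{\Omega_h}+(\tau\circ\pr,v)_{\Gamma_h}.
\]
The polyhedral problem is to find $(u^h,p^h)\in X_h\times L^2(\Omega_h)$ with $\dv u^h=0$ and
\begin{equation}\label{eq:poly}
a_h(u^h,v)+b_h(v,p^h)+\epsilon^{-1}(u^h\cdot n_h,v\cdot n_h)_{\Gamma_h}=F_h(v)\qquad\forall v\in X_h.
\end{equation}
For $\epsilon>0$, this is the problem that the penalty scheme of \cite{KOZ16} approximates when the volume mesh is refined and the facets are kept.

\begin{prop}\label{prop:stab}
Problem \eqref{eq:poly} has a solution, unique except for a constant in $p^h$ when $\epsilon=0$.
Suppose that $(w,q)\in X_h\times L^2(\Omega_h)$ and $\delta\ge0$ satisfy
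\begin{gather*}
|a_h(w,v)+b_h(v,q)-F_h(v)|\le\delta\tn v\quad\forall v\in X_h,\\
\|\dv w\|_{L^2(\Omega_h)}+\epsilon^{-1/2}\|w\cdot n_h\|_{L^2(\Gamma_h)}\le\delta.
\end{gather*}
Then $\tn{u^h-w}+\inf_{c\in\mathbb R}\|p^h-q-c\|_{L^2(\Omega_h)}\le C\delta$.
\end{prop}
\begin{proof}
Solvability follows from Korn's inequality and the fact that $\dv$ maps $X_h$ onto $L^2(\Omega_h)$, or onto $L^2_0(\Omega_h)$ if $\epsilon=0$.
Write $E=u^h-w$ and $p^h-q=q_0+c$ with $q_0\in L^2_0(\Omega_h)$. Then
\[
|a_h(E,v)+b_h(v,q_0+c)+\epsilon^{-1}(E\cdot n_h,v\cdot n_h)_{\Gamma_h}|\le2\delta\tn v.
\]
Test functions in $H^1_0$ give $\|q_0\|_{L^2}\le C(\tn E+\delta)$.
If $\epsilon>0$, the test function $v(x)=x$ gives $|c|\le C\epsilon^{-1/2}(\tn E+\delta)$.
For every $\epsilon\ge0$ it follows that
\[
|b_h(E,q_0+c)|=\Big|(\dv w,q_0)_{\Omega_h}+c\int_{\Gamma_h}w\cdot n_h\,d\gamma_h\Big|\le C\delta(\tn E+\delta).
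\]
Taking $v=E$ completes the proof.
\end{proof}

\subsection{Auxiliary lemmas}
Let $x_i$ be the vertices of $\Gamma_h$, and $h_i$ the length of the shortest edge at $x_i$.
To a facet $S$ with normal $n_S$ we attach a \emph{tent}, and to an edge $e$ a \emph{spindle}:
\begin{align*}
T_S&=\{y-\xi n_S:y\in S,\ 0<\xi<\dist(y,\partial S)\},\\
K_e&=\{0<r<c_0\min(z,h_e-z),\ |\vartheta|<\omega_e/2\}.
\end{align*}
The next two lemmas are proved in Appendix \ref{app:geom}.

\begin{lem}\label{lem:geom}
The following hold for a sufficiently small fixed $c_0>0$.
\begin{enumerate}[\rm(i)]
\item $T_S\subset\Omega_h$, and $y$ is the unique nearest point of $\Gamma_h$ to $y-\xi n_S\in T_S$. In particular the tents are disjoint.
\item For $y\in e$, the ball with center $y$ and radius $4c_0\dist(y,\partial e)$ meets no other edge, and in it $\Omega_h$ coincides with the wedge $\{|\vartheta|<\omega_e/2\}$. The spindles are disjoint subsets of $\Omega_h$.
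\item Edges at $x_i$ have length at most $Ch_i$. All other edges are at distance at least $c_0h_i$ from $x_i$.
\end{enumerate}
\end{lem}

We now fix the radii $R_i=h_i^3$ and $\rho_e=h_e^4$.
If $x_i,x_j$ are the endpoints of $e$ at $z=0$ and $z=h_e$, put $I_e=(2R_i,h_e-2R_j)$.
For $v\in X_h$, let $\bar v(r,z)$ be its mean over $|\vartheta|<\omega_e/2$, and $v_e$ the average of its means over $S_e^+$ and $S_e^-$.
With $S_e=S_e^+\cup S_e^-$ define
\[
N_e^2=\|\nabla v\|^2_{L^2(K_e\cup T_{S_e^+}\cup T_{S_e^-})}+\|v\|_{L^2(S_e)}^2+\epsilon^{-1}\|v\cdot n_h\|^2_{L^2(S_e)}.
\]
Then $\sum_eN_e^2\le C\tn v^2$ and $h_e|v_e|\le CN_e$.

\begin{lem}\label{lem:mean}
For $0<r\le\rho_e$,
\[
\int_{I_e}\int_{-\omega_e/2}^{\omega_e/2}|v-\bar v|^2\,d\vartheta\,dz\le CN_e^2,\qquad
\int_{I_e}|\bar v(r,z)-v_e|^2\,dz\le C\log(h_e/r)\,N_e^2.
\]
\end{lem}

The last lemma provides the local flow at an edge. We drop the index $e$ and put
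\[
\alpha=\theta/\omega,\qquad\beta=\pi/\omega=1+\alpha,\qquad s=\log(r/\rho).
\]

\begin{lem}\label{lem:wedge}
Let $A=A(s)$ solve $A''=\alpha^2A$, and set
\[
\psi=\beta A\sin(\beta\vartheta)\,\hat r+(A+A')\cos(\beta\vartheta)\,\hat\vartheta,\qquad
q=\frac{2\nu}r(\alpha A-A')\sin(\beta\vartheta),\qquad\Sigma=\sigma(\psi,q).
\]
Then $\dv\psi=0$ and $\dv\Sigma=0$ for $r>0$.
On the faces $\vartheta=\pm\omega/2$, $\psi$ is tangential and the traction is normal.
Wherever $A>0$ and $|A'|\le|\alpha|A$,
\begin{gather}
|\psi-Am|+r|\nabla\psi|+r|q|+r|\Sigma|\le C|\alpha|A,\label{eq:wedge1}\\
\Big|\int_{-\omega/2}^{\omega/2}\Sigma\hat r\;r\,d\vartheta-2\pi\nu A'm\Big|\le C\alpha^2A.\label{eq:wedge2}
\end{gather}
\end{lem}
\begin{proof}
The polar formulas for the strain give $D_{rr}=-D_{\vartheta\vartheta}=\beta A'\sin(\beta\vartheta)/r$ and $D_{r\vartheta}=\alpha\beta A\cos(\beta\vartheta)/r$, where we used $\beta^2-1+\alpha^2=2\alpha\beta$.
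Thus $\dv\psi=0$, $\Sigma_{zz}=-q$, $\Sigma_{rz}=\Sigma_{\vartheta z}=0$, and
\begin{gather*}
\Sigma_{rr}=\frac{2\nu}r\big((\beta+1)A'-\alpha A\big)\sin(\beta\vartheta),\qquad
\Sigma_{r\vartheta}=\frac{2\nu}r\alpha\beta A\cos(\beta\vartheta),\\
\Sigma_{\vartheta\vartheta}=-\frac{2\nu}r\alpha(A+A')\sin(\beta\vartheta).
\end{gather*}
Substitution verifies the equilibrium equations
\[
\partial_r(r\Sigma_{rr})+\partial_\vartheta\Sigma_{r\vartheta}-\Sigma_{\vartheta\vartheta}=0,\qquad
\partial_r(r\Sigma_{r\vartheta})+\Sigma_{r\vartheta}+\partial_\vartheta\Sigma_{\vartheta\vartheta}=0.
\]
On the faces $\cos(\beta\vartheta)=0$, which gives the boundary conditions.
Since $m=\sin\vartheta\,\hat r+\cos\vartheta\,\hat\vartheta$, the field $\psi-Am$ and its derivatives in $s$ and $\vartheta$ are $O(|\alpha|A)$. This gives \eqref{eq:wedge1}.

The $b$-component of the integral in \eqref{eq:wedge2} vanishes by parity. Its $m$-component is
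\[
2\nu\big((\beta+1)A'-\alpha A\big)\int\sin(\beta\vartheta)\sin\vartheta\,d\vartheta+2\nu\alpha\beta A\int\cos(\beta\vartheta)\cos\vartheta\,d\vartheta.
\]
Both integrals equal $\pi/2+O(\alpha)$, and \eqref{eq:wedge2} follows.
\end{proof}

\section{Error analysis of the polyhedral problem}
Fix $\gamma\in(0,1/2)$ and choose $\ell$ so large that $\gamma':=1/2-3/\ell>\gamma$.
Constants may depend on $\gamma$, $\Omega$, $\nu$ and the constants in (H1)--(H2), but not on $h$ or $\epsilon$. We write
\[
(U,P)=(u_{M_h},p_{M_h}),\qquad\phi=U\circ\Phi_h^{-1},\qquad\check P=P\circ\Phi_h^{-1}.
\]
By \eqref{eq:reg}, $\phi$ is bounded in $W^{1,\ell}(\Omega_h)$ and hence in $C^{0,1/2+\gamma'}$.
Moreover $\phi\cdot n=0$ on $\Gamma_h$ and $\|\dv\phi\|_{L^2(\Omega_h)}\le Ch$.
By H\"older's inequality, the $L^2$-norms of $U,\nabla U,P,\nabla\phi$ over a set $G$ are at most $C|G|^{\gamma'}$.

\subsection{Estimation of consistency error}
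Transporting $(U,P)$ to $\Omega_h$ leaves the friction force unbalanced.

\begin{prop}\label{prop:transport}
For all $v\in X_h$,
\[
|a_h(\phi,v)+b_h(v,\check P)+2\nu(M_hU,\hat v)_\Gamma-F_h(v)|\le C(h+\epsilon)^\gamma\tn v.
\]
\end{prop}
\begin{proof}
Let $\mathcal R(v')=a(U,v')+b(v',P)+2\nu(M_hU,v')_\Gamma-F(v')$, which vanishes on $V_n$.
By a change of variables, the expression to be estimated differs from $\mathcal R(\hat v)$ by at most $Ch^{1/2}\|v\|_{H^1}$.
For the term with $f$ we use here \eqref{eq:strip} and the fact that $\hat v=v$ outside $\Gamma(h)$.

Put $\delta=h+\epsilon$ and $v'=(1-|d|/\delta)_+(\hat v\cdot n)n$. Then $\hat v-v'\in V_n$, so $\mathcal R(\hat v)=\mathcal R(v')$.
Since $|n-n_h|\le Ch$,
\[
\|v'\|_{L^2(\Gamma)}=\|\hat v\cdot n\|_{L^2(\Gamma)}\le C\delta^{1/2}\tn v.
\]
Applying \eqref{eq:strip} to $\hat v\cdot n$ gives $\|v'\|_{H^1(\Omega)}\le C\tn v$ and $\|v'\|_{L^2(\Omega)}\le C\delta\tn v$.
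As $v'$ is supported in $\Gamma(\delta)$, we get $|\mathcal R(v')|\le C(\delta^{\gamma'}+\delta^{1/2})\tn v$.
\end{proof}

The next proposition is the core of the paper. Making $\phi$ tangential to the facets produces exactly the missing force.

\begin{prop}\label{prop:corrector}
There are $w\in X_h$ and $q\in L^2(\Omega_h)$ such that $w-\phi$ and $q$ vanish outside $\Gamma(2h)$, $\|w\|_{L^\infty}+\|w\|_{H^1}+\|q\|_{L^2}\le C$, and
\begin{gather}
\|\dv w\|_{L^2(\Omega_h)}+\epsilon^{-1/2}\|w\cdot n_h\|_{L^2(\Gamma_h)}+\|w-\phi\|_{L^2(\Gamma_h)}\le Ch^\gamma,\label{eq:cor1}\\
|(\sigma(w-\phi,q),\nabla v)_{\Omega_h}-2\nu(M_hU,\hat v)_\Gamma|\le Ch^\gamma\tn v\qquad\forall v\in X_h.\label{eq:cor2}
\end{gather}
\end{prop}
\begin{proof}
(i) \emph{The edge fields.}
For an edge $e$ put $\epsilon_e=\min(\epsilon,\rho_e)$ and $L=\log(\rho_e/\epsilon_e)\in[0,\infty]$. In Lemma \ref{lem:wedge} choose
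\[
A(s)=\frac{\cosh(\alpha(s+L))}{\cosh(\alpha L)}\quad\text{if }\epsilon>0,\qquad A(s)=\exp(|\alpha|s)\quad\text{if }\epsilon=0.
\]
For $-L\le s\le\log2$ we have $0<A\le2\exp(|\alpha|s)$ and $|A'|\le|\alpha|A$.
Also $A(0)=1$, and $A'(-L)=0$ if $\epsilon>0$.
Finally,
\begin{equation}\label{eq:slope}
\pi A'(0)=\pi|\alpha|\tanh(|\alpha|L)=\kappa_e+O(h_e^2|\log h_e|).
\end{equation}
Indeed, $\pi|\alpha|=|\theta_e|(1+O(h_e))$, the function $t\tanh't$ is bounded, and $|L-|\log\epsilon||\le4|\log h_e|$ if $\epsilon>0$.

Call the resulting fields $\psi_e,q_e,\Sigma_e$; they are used for $\epsilon_e\le r\le2\rho_e$.
If $\epsilon>0$, continue $\psi_e$ to $r<\epsilon_e$ by
\[
\psi_e=A(-L)m_e+\frac r{\epsilon_e}\big(\psi_e|_{r=\epsilon_e}-A(-L)m_e\big).
\]
In that region $|\nabla\psi_e|\le C|\alpha|/\epsilon_e$, and $|\psi_e\cdot n_h|\le C|\alpha|$ on the faces.
By \eqref{eq:wedge1}, $\psi_e$ is bounded, and $\psi_e-m_e=O(|\alpha|)$ for $\rho_e\le r\le2\rho_e$.
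Over a cross-section, the integral of $|\nabla\psi_e|^2$ is at most $C|\alpha|$, and so is that of $q_e^2$ over $r>\epsilon_e$.
The parts $r<\epsilon_e$ and $\rho_e<r<2\rho_e$ contribute at most $C\alpha^2$.

(ii) \emph{Gluing.}
On $T_S$ let $\chi_S(y-\xi n_S)=1-\xi/\dist(y,\partial S)$, and let $\chi_S=0$ elsewhere in $\Omega_h$. The field
\[
w^0=\phi-\sum_S\chi_S\,(\phi\cdot n_S)\,n_S
\]
is tangential to every facet, but its gradient is too singular at the edges.

The balls $B(x_i,2R_i)$ are disjoint.
Let $\zeta$ vanish on each $B(x_i,R_i)$, equal $1$ outside $\bigcup_iB(x_i,2R_i)$, and be affine in $|x-x_i|$ in between.
Define the tube and its core by
\begin{align*}
Z_e&=\{x\in\Omega_h:\dist(x,e)<2\rho_e\}\setminus\textstyle\bigcup_i\overline{B(x_i,R_i)},\\
Y_e&=\{\epsilon_e<r<\rho_e,\ |\vartheta|<\omega_e/2,\ z\in I_e\}.
\end{align*}
Since $\rho_e\ll h_e^3$, Lemma \ref{lem:geom} shows that $Y_e\subset Z_e\subset K_e$ and that $\zeta=1$ on $Y_e$.
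It also shows that the tubes are disjoint and that $Z_e$ meets only the tents over $S_e^\pm$.
Put $\eta_e=\min(1,2-r/\rho_e)$ on $Z_e$ and $\eta_e=0$ elsewhere, $\eta=\sum_e\eta_e$, and
\[
w^e=(\phi\cdot l_e)\,l_e+(\phi\cdot m_e)\,\psi_e,\qquad w=\zeta\Big((1-\eta)w^0+\sum_e\eta_ew^e\Big).
\]
Then $w$ is bounded, belongs to $H^1_{\rm loc}(\Omega_h)^3$, and equals $\phi$ outside $\Gamma(2h)$.
On $\Gamma_h$, $w\cdot n_h$ vanishes except on the strips $r<\epsilon_e$, where it is $O(h_e)$.
Thus $w\cdot n_h=0$ if $\epsilon=0$, and otherwise
\[
\epsilon^{-1}\|w\cdot n_h\|_{L^2(\Gamma_h)}^2\le C\sum_eh_e^3\le Ch.
\]
Also $|w-\phi|\le Ch$ on $\Gamma_h$, except on the tubes and balls, which cover an area $O(h^3)$. This gives the third bound in \eqref{eq:cor1}.

(iii) \emph{The gradient of $w-\phi$.}
Let $\phi_e$ be the value of $\phi\cdot m_e$ at the midpoint of $e$, and set
\[
H=\sum_e1_{Y_e}\phi_e\nabla\psi_e,\qquad q=\sum_e1_{Y_e}\phi_eq_e.
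\]
By (i), $\|H\|_{L^2}^2+\|q\|_{L^2}^2\le C\sum_e|\theta_e|h_e\le C$. We claim that
\begin{equation}\label{eq:grad}
\|\nabla(w-\phi)-H\|_{L^2(\Omega_h)}\le Ch^\gamma.
\end{equation}
We have
\[
w-\phi=(\zeta-1)\phi+\zeta(1-\eta)(w^0-\phi)+\zeta\sum_e\eta_e\big((\phi\cdot m_e)(\psi_e-m_e)-(\phi\cdot b_e)b_e\big).
\]
H\"older continuity, together with $\phi\cdot n=0$ on $\Gamma_h$, gives
\[
|\phi\cdot n_S|\le Ch_S^{1/2+\gamma'}\ \text{ in }T_S,\qquad|\phi\cdot b_e|+|\phi\cdot m_e-\phi_e|\le Ch_e^{1/2+\gamma'}\ \text{ in }Z_e.
\]
We sort the terms of $\nabla(w-\phi)$ by the factor that is differentiated, and bound their squared $L^2$-norms.
\begin{itemize}
\item Derivatives of $\phi$ occur only in $\Gamma(2h)$ and contribute at most $Ch^{2\gamma'}$.
\item Derivatives of $\zeta$ contribute at most $C\sum_iR_i\le Ch$.
\item The derivative of $\eta_e$ lives in $\rho_e<r<2\rho_e$ and multiplies a field of size $Ch_e^{1/2+\gamma'}$. The contribution is at most $C\sum_eh_e^{2+2\gamma'}\le Ch^{2\gamma'}$.
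\item In $T_S$ we have $|\nabla\chi_S|\le C/\dist(y,\partial S)$, and $\dist(y,\partial S)\ge ch_S^4$ wherever $\zeta(1-\eta)\ne0$. Integrating first in $\xi$, we see that the integral of $|\nabla\chi_S|^2$ over this set is at most $Ch_S|\log h_S|$. The contribution is at most $C\sum_Sh_S^{2+2\gamma'}|\log h_S|\le Ch^{2\gamma'}|\log h|$.
\item The term $\zeta\eta_e(\phi\cdot m_e)\nabla\psi_e$ is compared with $1_{Y_e}\phi_e\nabla\psi_e$. By (i), their difference contributes $C\alpha^2h_e$ from $r\notin(\epsilon_e,\rho_e)$, $C|\alpha|h_e^3$ from $z\notin I_e$, and $C|\alpha|h_e^{2+2\gamma'}$ from $Y_e$. The sum over $e$ is at most $Ch$.
\end{itemize}
This proves \eqref{eq:grad}. In particular $w\in X_h$ and $\|w\|_{H^1}\le C$.
Since $H$ is trace free, the first bound in \eqref{eq:cor1} follows. Moreover,
\begin{equation}\label{eq:stress}
\Big\|\sigma(w-\phi,q)-\sum_e1_{Y_e}\phi_e\Sigma_e\Big\|_{L^2(\Omega_h)}\le Ch^\gamma.
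\end{equation}

(iv) \emph{The force exerted by one edge.}
We show that for $v\in X_h$,
\begin{equation}\label{eq:edge}
\Big|\int_{Y_e}\Sigma_e:\nabla v\,dx-2\nu\kappa_eh_e\,m_e\cdot v_e\Big|\le Ch_e^{3/2}|\log h_e|^{1/2}N_e+Ch_e^3\|v\|_{H^1(\Omega_h)}.
\end{equation}
If $\alpha=0$, the left side vanishes.
If $\epsilon\ge\rho_e$, then $Y_e$ is empty and $A'(0)=0$, so \eqref{eq:edge} follows from \eqref{eq:slope}.
Let therefore $\alpha\neq0$ and $\epsilon_e=\epsilon<\rho_e$.
Since $\dv\Sigma_e=0$, the integral is a sum of boundary terms over two faces, two end sections and two cylinders.
For $\epsilon=0$ we use an inner cylinder of radius $r>0$ and let $r\to0$.

On the faces the traction is normal, so their contribution vanishes if $\epsilon=0$.
Otherwise \eqref{eq:wedge1} bounds it by
\[
C|\alpha|(h_e/\epsilon)^{1/2}\|v\cdot n_h\|_{L^2(S_e)}\le Ch_e^{3/2}N_e.
\]

On an end section, the $L^{4/3}$-norm of $\Sigma_e$ is at most $C|\alpha|\rho_e^{1/2}\le Ch_e^3$.
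The $L^4$-norm of $v$ there is at most $C\|v\|_{H^1(\Omega_h)}$, by extension to $\mathbb R^3$ and the trace theorem on a plane.

The cylinder of radius $r$ gives $J(r)=\int_{I_e}\int\Sigma_e\hat r\cdot v\;r\,d\vartheta\,dz$.
Split $v=(v-\bar v)+(\bar v-v_e)+v_e$. Use \eqref{eq:wedge1} for the first part, \eqref{eq:wedge2} for the other two, and Lemma \ref{lem:mean}. This gives
\[
\big|J(r)-2\pi\nu A'|I_e|\,m_e\cdot v_e\big|\le C\Big(|\alpha|A+(|A'|+\alpha^2A)\big(\log(h_e/r)\big)^{1/2}\Big)h_e^{1/2}N_e.
\]
For $r=\rho_e$ the right side is at most $Ch_e^{3/2}|\log h_e|^{1/2}N_e$.
By \eqref{eq:slope} and $|I_e|=h_e+O(h_e^3)$, the main term differs from $2\nu\kappa_eh_e\,m_e\cdot v_e$ by at most $Ch_e^2|\log h_e|N_e$.

For $r=\epsilon>0$ we have $A'=0$, $A\le2\exp(-|\alpha|L)$ and $\log(h_e/r)=L+3|\log h_e|$.
Since $\alpha^2\exp(-|\alpha|L)L^{1/2}\le|\alpha|^{3/2}$, we obtain $|J(\epsilon)|\le Ch_e^{3/2}N_e$.
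For $\epsilon=0$ we have $A=(r/\rho_e)^{|\alpha|}$, so $J(r)\to0$ as $r\to0$.
This proves \eqref{eq:edge}.

(v) \emph{Summation.}
Multiply \eqref{eq:edge} by the bounded numbers $\phi_e$ and add.
By the Cauchy--Schwarz inequality, the total error is at most $C(h|\log h|)^{1/2}\tn v$.
On the other hand, \eqref{eq:Mh}, the H\"older continuity of $\phi$ and $d\gamma_h=(1+O(h^2))\,d\gamma$ give
\[
\Big|(M_hU,\hat v)_\Gamma-\sum_e\kappa_eh_e\phi_e\,m_e\cdot v_e\Big|\le Ch^{1/2}\|v\|_{L^1(\Gamma_h)}.
\]
Together with \eqref{eq:stress}, this proves \eqref{eq:cor2}.
\end{proof}

\subsection{Error estimate for velocity and pressure}
We can now state our main theorem. Put $\Omega_h^\circ=\Omega\setminus\overline{\Gamma(2h)}$.

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H2)}, and let $h>0$ and $\epsilon\ge0$ be sufficiently small.
Let $(u^h,p^h)$ solve \eqref{eq:poly}, and let $(U,P)$ solve \eqref{eq:navier} with the tensor $M_h$ of \eqref{eq:Mh}.
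Then for every $\gamma\in(0,1/2)$,
\begin{equation}\label{eq:main}
\|u^h-U\|_{L^2(\Omega\cap\Omega_h)}+\|u^h-U\|_{H^1(\Omega_h^\circ)}+\inf_{c\in\mathbb R}\|p^h-P-c\|_{L^2(\Omega_h^\circ)}\le C(h+\epsilon)^\gamma.
\end{equation}
The friction accounts for the strain energy concentrated at the wall:
\begin{equation}\label{eq:energy}
\Big|\|D(u^h-U\circ\Phi_h^{-1})\|_{L^2(\Omega_h)}^2-(M_hU,U)_\Gamma\Big|\le C(h+\epsilon)^\gamma.
\end{equation}
\end{thm}
\begin{proof}
Take $w,q$ from Proposition \ref{prop:corrector}. We have $\|w-\phi\|_{L^2(\Omega_h)}\le Ch^{1/2}$ and
\[
a_h(w,v)+b_h(v,\check P+q)=a_h(\phi,v)+b_h(v,\check P)+(\sigma(w-\phi,q),\nabla v)_{\Omega_h}+(w-\phi,v)_{\Omega_h}.
\]
The friction terms in Propositions \ref{prop:transport} and \ref{prop:corrector} cancel.
Hence Proposition \ref{prop:stab} applies to $(w,\check P+q)$ with $\delta=C(h+\epsilon)^\gamma$, and
\[
\tn{u^h-w}+\inf_c\|p^h-\check P-q-c\|_{L^2(\Omega_h)}\le C(h+\epsilon)^\gamma.
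\]
In $\Omega_h^\circ$ we have $(w,\check P+q)=(U,P)$, and $w-U$ is bounded elsewhere. This gives \eqref{eq:main}.

Next take $v=w$ in \eqref{eq:cor2}, noting that $\tn w\le C$.
The terms $(q,\dv w)$ and $(M_hU,\hat w-U)_\Gamma$ are $O(h^\gamma)$ by \eqref{eq:cor1}.
So is $(D(w-\phi),D(\phi))$, since its integrand is supported in $\Gamma(2h)$.
Thus $\|D(w-\phi)\|_{L^2}^2=(M_hU,U)_\Gamma+O(h^\gamma)$, which implies \eqref{eq:energy}.
\end{proof}

\subsection{The limit problem}
We write $u^h\to u_M$ if $\|u^h-u_M\|_{L^2(\Omega\cap\Omega_h)}\to0$.
Recall that $u$ is the solution of \eqref{eq:slip}.

\begin{thm}\label{thm:limit}
Let $h\to0$ and $\epsilon=\epsilon(h)\to0$.
Every subsequence has a further subsequence along which $M_h\to M$ weakly-$*$ in $L^\infty(\Gamma)$.
Along any such subsequence, $M$ is a friction tensor with $Mn=0$, and $u^h\to u_M$, also in $H^1_{\rm loc}(\Omega)$. Moreover:
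\begin{enumerate}[\rm(i)]
\item If $\epsilon=0$, then $M\ge\W$ and $M\ge-\W$ almost everywhere. If in addition the $\Omega_h$ are convex, then $M=\W$.
\item If $\epsilon=0$ and $\W u\not\equiv0$ on $\Gamma$, then no subsequence of $u^h$ converges to $u$.
\item If $\epsilon>0$, then $\|u^h-u\|_{L^2(\Omega\cap\Omega_h)}\le C\big((h+\epsilon)^\gamma+h|\log\epsilon|\big)$.
\item If $\epsilon>0$, $\W u\not\equiv0$ and $\min_Sh_S\ge ch$, then $u^h\to u$ if and only if $h|\log\epsilon|\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
The $M_h$ are bounded and $|M_hn|\le Ch$.
If $M_h\to M$ weakly-$*$, then $(M_h-M)u_M\to0$ weakly in $L^2(\Gamma)$, hence strongly in $H^{-1/2}(\Gamma)$.
The convergence of $u^h$ follows from \eqref{eq:cont} and \eqref{eq:main}.

(i) For $\epsilon=0$ we have $M_h\ge\pm\W_h$, with $M_h=\W_h$ if $\Omega_h$ is convex.
By Lemma \ref{lem:curv}, $\W_h\to\W$ weakly-$*$.

(ii) If a subsequence converges to $u$, then $u_M=u$ for some limit $M$, and Lemma \ref{lem:navier} gives $Mu=0$.
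The nonnegative numbers $(M\pm\W)u\cdot u$ then add up to zero.
Hence $(M\pm\W)u=0$, and so $\W u=0$.

(iii) We have $\kappa_e\le\theta_e^2|\log\epsilon|/\pi$, so $|M_h|\le Ch|\log\epsilon|$. Apply \eqref{eq:cont} and \eqref{eq:main}.

(iv) Sufficiency follows from (iii).
Suppose that $u^h\to u$ while $h|\log\epsilon|\ge c_1>0$ along a subsequence.
Refine the subsequence so that $M_h\to M$ and the tensors \eqref{eq:Mh} formed with $\epsilon=0$ converge to some $M^0\ge\pm\W$.
For every $\delta>0$,
\[
\kappa_e\ge\tanh(c_1\delta/\pi)\,(|\theta_e|-\delta h).
\]
By quasi-uniformity, $M\ge\tanh(c_1\delta/\pi)(M^0-C\delta I)$.
Since $Mu=0$ and $\delta$ is arbitrary, $M^0u\cdot u=0$. As in (ii), this forces $\W u=0$.
\end{proof}

\begin{rem}
The condition $\W u\not\equiv0$ holds unless $u$ vanishes on the whole set where the Gauss curvature is nonzero. That set is open and nonempty.
\end{rem}

\begin{rem}
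For tangential fields, $2(D(u)n)_{\tan}=\operatorname{curl}u\times n-2\W u$. So \eqref{eq:law} reads
\[
\nu\operatorname{curl}u\times n+2\nu(M-\W)u=\tau.
\]
For convex polyhedra and $\epsilon=0$ we obtain the vorticity boundary condition.
This special case can be anticipated from the identity $\|\nabla v\|^2=\|\operatorname{curl}v\|^2+\|\dv v\|^2$ for tangential $H^1$-fields on polyhedra \cite{CoDa99}.
The additional term $M-\W$ is twice the limiting contribution of the reflex edges.
\end{rem}

\begin{rem}
By (iii), the polyhedral problem has the correct limit whenever $\epsilon$ is a positive power of $h$.
The failure observed in \cite[Section 6]{KOZ16} for the fully integrated penalty with $\epsilon=O(h^2)$ is thus of a different kind from the paradox: it comes from the finite element space.
\end{rem}

\section{Penalty FE scheme in a negative norm}\label{sec:fem}
In this section $g$ need not vanish, $k\ge1$ is the degree, and $\Gamma_h$ may be curved.
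Let $V_h\subset H^1(\Omega_h)^3$, $Q_h\subset L^2(\Omega_h)$ and $\Lambda_h\subset H^1(\Gamma_h)$ be finite-dimensional spaces, with $1\in Q_h$.
Let $d_h$ be a symmetric positive semidefinite form on $Q_h$ with $d_h(1,\cdot)=0$.
In place of (H1)--(H2) we assume the following.
\begin{enumerate}[({A}1)]
\item $\Omega_h$ is a normal displacement of $\Omega$ as in (H2), with $|t_h|+h|\nabla_\Gamma t_h|\le Ch^{k+1}$.
\item There are interpolation operators $I_h$ into $V_h,Q_h,\Lambda_h$ such that, for $v$ in the unit ball of $W^{k+1,\infty}(\mathbb R^3)^3$ and $q,\mu$ in that of $W^{k,\infty}(\mathbb R^3)$,
\begin{align*}
\|v-I_hv\|_{H^1(\Omega_h)}+h^{-1}\|v-I_hv\|_{L^2(\Gamma_h)}&\le Ch^k,\\
\|q-I_hq\|_{L^2(\Omega_h)}+d_h(I_hq,I_hq)^{1/2}&\le Ch^k,\\
\|\mu-I_h\mu\|_{L^2(\Gamma_h)}+h\|\mu-I_h\mu\|_{H^1(\Gamma_h)}&\le Ch^k.
\end{align*}
\item For $q\in Q_h\cap L^2_0(\Omega_h)$,
\[
\|q\|_{L^2(\Omega_h)}\le C\sup_{v\in V_h\cap H^1_0}\frac{b_h(v,q)}{\|v\|_{H^1(\Omega_h)}}+Cd_h(q,q)^{1/2}.
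\]
\end{enumerate}
For $k=1$ these hold for the stabilized P1/P1 and the P1b/P1 elements of \cite[Section 3]{KOZ16}, with continuous piecewise linear $\Lambda_h$.
For $k\ge2$ they are the standard properties of isoparametric Taylor--Hood elements \cite{BBF13,Len86}, with $d_h=0$ and $\Lambda_h$ the trace space of one velocity component.
There (A3) follows by perturbation from the straight mesh, provided each tetrahedron has an interior vertex.

A tilde denotes a regularity-preserving extension to $\mathbb R^3$.
Let $j$ and $j_h$ be the inner products of $H^1(\Gamma)$ and $H^1(\Gamma_h)$.
For $0<\epsilon\le1$ we seek $(u_h,p_h,\lambda_h)\in V_h\times Q_h\times\Lambda_h$ such that
\begin{equation}\label{eq:fem}
\left\{\begin{aligned}
a_h(u_h,v)+b_h(v,p_h)+(\lambda_h,v\cdot n_h)_{\Gamma_h}&=(\tilde f,v)_{\Omega_h}+(\tilde\tau,v)_{\Gamma_h}&&\forall v\in V_h,\\
b_h(u_h,q)&=d_h(p_h,q)&&\forall q\in Q_h,\\
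(u_h\cdot n_h-\tilde g,\mu)_{\Gamma_h}&=\epsilon\,j_h(\lambda_h,\mu)&&\forall\mu\in\Lambda_h.
\end{aligned}\right.
\end{equation}
Eliminating $\lambda_h$ gives a penalty on the discrete $H^{-1}(\Gamma_h)$-norm of $u_h\cdot n_h-\tilde g$.
Compared with the three-field form in \cite{KOZ16}, the multiplier is continuous and the last equation contains a surface stiffness matrix.

\begin{lem}\label{lem:fem}
Problem \eqref{eq:fem} has a unique solution.
Let $f$ be bounded and $g,\tau$ Lipschitz, and let $\Gamma$ be $C^\infty$ if $k\ge2$.
Suppose that $(u^*,p^*,\lambda^*)\in W^{k+1,\infty}(\Omega)^3\times W^{k,\infty}(\Omega)\times W^{k,\infty}(\Gamma)$ satisfies the first two equations of \eqref{eq:slip} and $\sigma(u^*,p^*)n+\lambda^*n=\tau$ on $\Gamma$.
Suppose also that
\[
|(u^*\cdot n-g,\mu)_\Gamma-\epsilon j(\lambda^*,\mu)|\le\delta\|\mu\|_{H^1(\Gamma)}\qquad\forall\mu\in H^1(\Gamma).
\]
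Then, with $C$ depending on the norms of $u^*,p^*,\lambda^*$ and of the data,
\[
\|\tilde u^*-u_h\|_{H^1(\Omega_h)}+\inf_c\|\tilde p^*-p_h-c\|_{L^2(\Omega_h)}\le C\Big(h^k+\frac{h^{k+1}+\epsilon h^{k-1}+\delta}{\sqrt\epsilon}\Big).
\]
\end{lem}
\begin{proof}
Take $\tilde\lambda^*=\lambda^*\circ\pr$ near $\Gamma$.
Put $E_u=u_h-I_h\tilde u^*$, $E_p=p_h-I_h\tilde p^*$ and $E_\lambda=\lambda_h-I_h\tilde\lambda^*$, and define $\mathcal R_1,\mathcal R_2,\mathcal R_3$ by
\begin{align*}
a_h(E_u,v)+b_h(v,E_p)+(E_\lambda,v\cdot n_h)_{\Gamma_h}&=\mathcal R_1(v),\\
b_h(E_u,q)-d_h(E_p,q)&=\mathcal R_2(q),\\
(E_u\cdot n_h,\mu)_{\Gamma_h}-\epsilon j_h(E_\lambda,\mu)&=\mathcal R_3(\mu).
\end{align*}
By (A1), $n_h=n-\nabla_\Gamma t_h+O(h^{k+1})$, and the metrics of $\Gamma$ and $\Gamma_h$ agree up to $O(h^{k+1})$.

Let $\tilde\sigma=\sigma(\tilde u^*,\tilde p^*)$. By (A2) and Green's formula in $\Omega_h$,
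\[
\mathcal R_1(v)=(\tilde f-\tilde u^*+\dv\tilde\sigma,v)_{\Omega_h\setminus\Omega}+(\tilde\tau-\tilde\sigma n_h-\tilde\lambda^*n_h,v)_{\Gamma_h}+O(h^k)\|v\|_{H^1}.
\]
The first term pairs $v$ with a bounded function on a layer of width $O(h^{k+1})$. The second pairs it with a function of size $O(h^k)$.
So $|\mathcal R_1(v)|\le Ch^k\|v\|_{H^1}$.

The function $\dv\tilde u^*$ is Lipschitz and vanishes in $\Omega$, so it is $O(h^{k+1})$ in $\Omega_h$. By (A2) and the divergence theorem,
\[
|\mathcal R_2(q)|\le Ch^k\big(\|q\|_{L^2}+d_h(q,q)^{1/2}\big),\qquad|\mathcal R_2(1)|\le Ch^{k+1}.
\]

Let $\hat\mu(y)=\mu(y+t_hn)$. By (A1) and (A2),
\[
\mathcal R_3(\mu)=-(u^*\cdot n-g,\hat\mu)_\Gamma+\epsilon j(\lambda^*,\hat\mu)+(u^*\cdot\nabla_\Gamma t_h,\hat\mu)_\Gamma+O(h^{k+1}+\epsilon h^{k-1})\|\mu\|_{H^1(\Gamma_h)}.
\]
The third term carries the error in the normal. Since $\hat\mu\in H^1(\Gamma)$, we can integrate by parts:
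\[
|(u^*\cdot\nabla_\Gamma t_h,\hat\mu)_\Gamma|=|(t_h,\dv_\Gamma(\hat\mu\,u^*_{\tan}))_\Gamma|\le Ch^{k+1}\|\mu\|_{H^1(\Gamma_h)}.
\]
Thus $|\mathcal R_3(\mu)|\le C\delta'\|\mu\|_{H^1(\Gamma_h)}$, where $\delta'=h^{k+1}+\epsilon h^{k-1}+\delta$.

Testing with the errors gives
\[
\mathcal E^2:=a_h(E_u,E_u)+d_h(E_p,E_p)+\epsilon j_h(E_\lambda,E_\lambda)=\mathcal R_1(E_u)-\mathcal R_2(E_p)-\mathcal R_3(E_\lambda).
\]
Write $E_p=q_0+c$ with $q_0\in L^2_0(\Omega_h)$.
Korn's inequality, (A3) and the first error equation give $\|E_u\|_{H^1}+\|q_0\|_{L^2}\le C(h^k+\mathcal E)$.
Testing that equation with the interpolant of $v(x)=x$ gives $|c|\le C(h^k+\epsilon^{-1/2}\mathcal E)$.
Therefore
\[
\mathcal E^2\le Ch^k(h^k+\mathcal E)+C\delta'\epsilon^{-1/2}\mathcal E,
\]
and the estimate follows.
With zero data the same three steps give $\mathcal E=0$, $q_0=0$ and $c=0$. This proves uniqueness, and hence existence.
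\end{proof}

\begin{thm}\label{thm:fem}
Assume {\rm(A1)--(A3)}, and let $(u,p)$ solve \eqref{eq:slip}.
\begin{enumerate}[\rm(i)]
\item If $k=1$ and $(u,p)\in W^{2,\infty}(\Omega)^3\times W^{1,\infty}(\Omega)$, then
\[
\|\tilde u-u_h\|_{H^1(\Omega_h)}+\inf_c\|\tilde p-p_h-c\|_{L^2(\Omega_h)}\le C\Big(h+\sqrt\epsilon+\frac{h^2}{\sqrt\epsilon}\Big).
\]
In particular, $\epsilon=h^2$ gives the rate $O(h)$.
\item Let $k\ge1$, let $\Gamma$ and the data be $C^\infty$, and put $J=\lceil(k+1)/2\rceil$.
Denote by $(u_h^{(i)},p_h^{(i)})$ the solution of \eqref{eq:fem} with $\epsilon=ih^2$, and set
\[
(\bar u_h,\bar p_h)=\sum_{i=1}^J(-1)^{i-1}\binom Ji(u_h^{(i)},p_h^{(i)}).
\]
Then $\|\tilde u-\bar u_h\|_{H^1(\Omega_h)}+\inf_c\|\tilde p-\bar p_h-c\|_{L^2(\Omega_h)}\le Ch^k$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Apply Lemma \ref{lem:fem} to $(u,p,-\sigma(u,p)n\cdot n)$, for which $\delta\le C\epsilon$.

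(ii) Define $(u_l,p_l,\lambda_l)$ recursively, starting from $(u_0,p_0)=(u,p)$.
Put $\lambda_l=-\sigma(u_l,p_l)n\cdot n$, and fix the constant in $p_l$ so that $\int_\Gamma\lambda_l\,d\gamma=0$.
Let $(u_{l+1},p_{l+1})$ solve \eqref{eq:slip} with $f=0$, $\tau=0$ and normal datum $(1-\Delta_\Gamma)\lambda_l$, which has mean zero.
By elliptic regularity all these functions are smooth.

For $(u^*,p^*,\lambda^*)=\sum_{l=0}^{J-1}\epsilon^l(u_l,p_l,\lambda_l)$ we have
\[
(u^*\cdot n-g,\mu)_\Gamma-\epsilon j(\lambda^*,\mu)=-\epsilon^Jj(\lambda_{J-1},\mu).
\]
With $\epsilon=ih^2$, Lemma \ref{lem:fem} applies with $\delta\le Ch^{2J}\le Ch^{k+1}$.
So $(u_h^{(i)},p_h^{(i)})$ differs from $\sum_{l<J}(ih^2)^l(\tilde u_l,\tilde p_l)$ by $O(h^k)$, modulo a constant in the pressure.
Finally, $\sum_{i=1}^J(-1)^{i-1}\binom Ji\,i^l$ equals $1$ for $l=0$ and $0$ for $0<l<J$.
\end{proof}

\begin{rem}
The bound in (i) is the one obtained in \cite{KOZ16} for two dimensions.
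No superconvergence of $n_h$ is used here, and the nodes need not lie on $\Gamma$.
For $k=2$ and $k=3$ the approximation in (ii) is simply $2u_h^{(1)}-u_h^{(2)}$.
\end{rem}

\section{Examples}
In both examples $g=0$ and $\epsilon=0$.

\subsection{Uniformly refined surface meshes}
Fix a sufficiently fine inscribed triangulation. Subdivide each of its triangles uniformly and project the new vertices to $\Gamma$.
Near a point $y$ interior to a projected coarse triangle, the mesh is asymptotically a lattice.
Let $E_1,E_2,E_3$, with $E_1+E_2+E_3=0$, be the edge vectors of a small triangle there.

Over its tangent plane, $\Gamma$ is the graph of $-\frac12\W x\cdot x+O(|x|^3)$.
The two triangles sharing the edge $E_1$ form a parallelogram with sides $E_2,E_3$, up to $O(h^2)$.
The mixed second difference of the heights at its corners gives
\[
\theta_1=-\frac{|E_1|\,(\W E_2\cdot E_3)}{|E_1\times E_2|}+O(h^2),
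\]
and likewise for the other two edges.
Hence $M_h$ converges almost everywhere, along the whole sequence, to
\begin{equation}\label{eq:lattice}
M=\frac1{|E_1\times E_2|^2}\sum_{\rm cyclic}|\W E_2\cdot E_3|\;(n\times E_1)\otimes(n\times E_1).
\end{equation}
This expression depends only on the limiting shape and orientation of the triangles.
Replacing $|\W E_2\cdot E_3|$ by $-\W E_2\cdot E_3$ in each term gives $\W$.

\subsection{The unit ball}
Let $\nu=1$, $\tau=0$ and $f=(-x_2,x_1,0)$ in the unit ball. The slip flow is the rigid rotation $u=f$.
Convex inscribed polyhedra give $M=\W$, and the limit is $u_\W=\varpi(|x|)f$, where
\[
\varpi(r)=1-\frac2{2\sinh1-\cosh1}\,\frac{r\cosh r-\sinh r}{r^3}.
\]
Indeed, $\varpi-\varpi''-4\varpi'/r=1$ and $\varpi'(1)+2\varpi(1)=0$.
Since $\varpi(1)\approx0.089$, the limit flow has lost more than ninety percent of its speed at the wall.

Where the triangles in \eqref{eq:lattice} have an obtuse angle opposite to $E_1$, we get instead
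\[
M=\W+\frac{2E_2\cdot E_3}{|E_1\times E_2|^2}\,(n\times E_1)\otimes(n\times E_1).
\]
By Lemma \ref{lem:navier}, the limit then differs from $u_\W$ unless the long edges run along the flow.
Even for a ball, the polyhedral problems have no limit independent of the mesh.

\section{Conclusion}
A faceted wall acts on a slipping fluid as a smooth wall with the anisotropic friction \eqref{eq:Mh}.
This determines the limit in Babu\v{s}ka's paradox for three-dimensional Stokes flow, and the exact range of penalty parameters for which it occurs on quasi-uniform meshes.
A penalty in $H^{-1}(\Gamma_h)$ removes the loss of order caused by the discrete normal, for every polynomial degree.
We do not claim that the exponent $\gamma$ in Theorem \ref{thm:main} is sharp.
Theorem \ref{thm:fem} concerns the energy norm only, and it assumes more regularity than interpolation alone would require.

\appendix
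\section{Geometry of $\Gamma_h$ near its edges}\label{app:geom}
\begin{proof}[Proof of Lemma \ref{lem:geom}]
The surface $\Gamma$ is $C^1$, and $\Phi_h-\mathrm{id}$ has Lipschitz constant $O(h)$.
Hence there is a fixed $\delta_1>0$ with the following property.
Within distance $\delta_1$ of any facet $S$, $\Gamma_h$ is a graph of slope at most $1/4$ over the plane of $S$, with $\Omega_h$ on one side.
The facets project to a planar triangulation whose angles are bounded below.

(i) The point $y-\xi n_S$ lies on the side of $\Omega_h$.
Nearby points of $\Gamma_h\setminus S$ project outside $S$, so their distance from $y-\xi n_S$ is at least $\dist(y,\partial S)>\xi$.

(ii) Take $S=S_e^+$. By the angle condition, the interior of the projection of $S_e^+\cup S_e^-$ contains the disk with center $y$ and radius $4c_0\dist(y,\partial e)$, if $c_0$ is small.
So the ball meets no other facet or edge, and $K_e\subset\Omega_h$.
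If two spindles $K_e,K_{e'}$ had a common point, its projections $y\in e$ and $y'\in e'$ would satisfy
\[
|y-y'|<2c_0\max\big(\dist(y,\partial e),\dist(y',\partial e')\big),
\]
which we have just excluded.

(iii) The angle condition bounds the number of triangles at $x_i$, so their sizes are comparable.
It also shows that the interior of their projected union contains a disk of radius $c_0h_i$ about $x_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
For $z\in I_e$ and $r\le\rho_e$, the circular sector of radius $r$ in the cross-section lies in $K_e$.
The first estimate is the scale-invariant trace and Poincar\'e inequality on this sector, integrated over $z$.

The sets $h_e^{-1}K_e$ and $h_e^{-1}T_{S_e^\pm}$ are uniformly bi-Lipschitz equivalent to fixed Lipschitz domains.
Let $v_K$ be the mean of $v$ over $K_e$.
The boundaries of $K_e$ and $T_{S_e^\pm}$ share a triangle in $S_e^\pm$ of area comparable to $h_e^2$.
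The trace and Poincar\'e inequalities therefore give $h_e|v_K-v_e|^2\le CN_e^2$.

Extend $v-v_K$ from $K_e$ to a function $v'\in H^1(\mathbb R^3)^3$ that vanishes for $r\ge2h_e$ and satisfies $\|\nabla v'\|_{L^2}\le CN_e$.
Integrating along rays and using the Cauchy--Schwarz inequality, we obtain for almost every $z\in I_e$
\[
|\bar v(r,z)-v_K|^2\le C\log(2h_e/r)\int_{-\omega_e/2}^{\omega_e/2}\int_r^{2h_e}|\partial_rv'|^2\,r'\,dr'\,d\vartheta.
\]
Integration over $z$ gives the second estimate.
\end{proof}

\section{Dihedral angles and curvature}
The following fact is of the type established in \cite{CSM03}. We include a short proof under our hypotheses.

\begin{lem}\label{lem:curv}
Under {\rm(H1)--(H2)}, $\W_h\to\W$ weakly-$*$ in $L^\infty(\Gamma)$.
\end{lem}
\begin{proof}
Let $X$ be a tangential $C^1$ field on $\Gamma$, extended by $X\circ\pr$.
On $e$, the normals and the outer conormals of $S_e^\pm$ are
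\[
n_\pm=-\cos\tfrac{\theta_e}2\,b_e\pm\sin\tfrac{\theta_e}2\,m_e,\qquad
c_\pm=-\sin\tfrac{\theta_e}2\,b_e\mp\cos\tfrac{\theta_e}2\,m_e.
\]
Thus $n_+\otimes c_++n_-\otimes c_-=\sin\theta_e\,(b_e\otimes b_e-m_e\otimes m_e)$.
The divergence theorem on each facet gives
\[
\int_{\Gamma_h}n_h\dv_{\Gamma_h}X\,d\gamma_h=\sum_e\sin\theta_e\int_e(b_e\otimes b_e-m_e\otimes m_e)X\,d\mathcal H^1.
\]
Since $|X\cdot b_e|\le Ch$ and $\sum_e|\theta_e|h_e\le C$, the right side equals $-\int_\Gamma\W_hX\,d\gamma+O(h)$.
The left side tends to $\int_\Gamma n\dv_\Gamma X\,d\gamma=-\int_\Gamma\W X\,d\gamma$.
The $\W_h$ are bounded, $|\W_hn|\le Ch$ and $\W n=0$, so the lemma follows by density.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACCG21} P. Acevedo Tapia, C. Amrouche, C. Conca and A. Ghosh, Stokes and Navier--Stokes equations with Navier boundary conditions, J. Differential Equations 285 (2021), 258--320. Theorem numbers refer to arXiv:1805.07760.
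\bibitem{Bab63} I. Babu\v{s}ka, The theory of small changes in the domain of existence in the theory of partial differential equations and its applications, in: Differential Equations and Their Applications (Prague, 1962), Academic Press, 1963, 13--26.
\bibitem{BaDe99} E. B\"ansch and K. Deckelnick, Optimal error estimates for the Stokes and Navier--Stokes equations with slip-boundary condition, M2AN Math. Model. Numer. Anal. 33 (1999), 923--938.
\bibitem{BaTs24} S. Bartels and P. Tscherner, Necessary and sufficient conditions for avoiding Babu\v{s}ka's paradox on simplicial meshes, arXiv:2401.05897.
\bibitem{BBF13} D. Boffi, F. Brezzi and M. Fortin, Mixed Finite Element Methods and Applications, Springer, 2013.
\bibitem{BrPi84} F. Brezzi and J. Pitk\"aranta, On the stabilization of finite element approximations of the Stokes equations, in: Efficient Solutions of Elliptic Systems, Vieweg, 1984, 11--19.
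\bibitem{BFN10} D. Bucur, E. Feireisl and \v{S}. Ne\v{c}asov\'a, Boundary behavior of viscous fluids: influence of wall roughness and friction-driven boundary conditions, Arch. Ration. Mech. Anal. 197 (2010), 117--138.
\bibitem{Bur14} E. Burman, Projection stabilization of Lagrange multipliers for the imposition of constraints on interfaces and boundaries, Numer. Methods Partial Differential Equations 30 (2014), 567--592.
\bibitem{CiMu97} D. Cioranescu and F. Murat, A strange term coming from nowhere, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.
\bibitem{CSM03} D. Cohen-Steiner and J.-M. Morvan, Restricted Delaunay triangulations and normal cycle, Proc. 19th Annual Symposium on Computational Geometry, ACM, 2003, 312--321.
\bibitem{CoDa99} M. Costabel and M. Dauge, Maxwell and Lam\'e eigenvalues on polyhedra, Math. Methods Appl. Sci. 22 (1999), 243--258.
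\bibitem{DiUr15} I. Dione and J. M. Urquiza, Penalty: finite element approximation of Stokes equations with slip boundary conditions, Numer. Math. 129 (2015), 587--610.
\bibitem{KOZ16} T. Kashiwabara, I. Oikawa and G. Zhou, Penalty method with P1/P1 finite element approximation for the Stokes equations under the slip boundary condition, Numer. Math. 134 (2016), 705--740. Section numbers refer to arXiv:1505.06540.
\bibitem{KOZ19} T. Kashiwabara, I. Oikawa and G. Zhou, Penalty method with Crouzeix--Raviart approximation for the Stokes equations under slip boundary condition, ESAIM Math. Model. Numer. Anal. 53 (2019), 869--891.
\bibitem{Kin74} J. T. King, New error bounds for the penalty method and extrapolation, Numer. Math. 23 (1974), 153--165.
\bibitem{Kno99} P. Knobloch, Variational crimes in a finite element discretization of 3D Stokes equations with nonstandard boundary conditions, East-West J. Numer. Math. 7 (1999), 133--158.
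\bibitem{Len86} M. Lenoir, Optimal isoparametric finite elements and error estimates for domains involving curved boundaries, SIAM J. Numer. Anal. 23 (1986), 562--580.
\bibitem{MaNa86} V. G. Maz'ya and S. A. Nazarov, Paradoxes of limit passage in solutions of boundary value problems involving the approximation of smooth domains by polygonal domains, Math. USSR-Izv. 29 (1987), 511--533.
\bibitem{NaOl97} S. A. Nazarov and M. V. Olyushin, Approximation of smooth contours by polygonal ones. Paradoxes in problems for the Lam\'e system, Izv. Math. 61 (1997), 619--646.
\bibitem{TWZ26} P. Tian, S. Wu and H. Zhou, A mixed finite element method for the Babu\v{s}ka paradox using only discrete geometry, arXiv:2609.18537.
\bibitem{Ver87} R. Verf\"urth, Finite element approximation of incompressible Navier--Stokes equations with slip boundary condition, Numer. Math. 50 (1987), 697--721.
\end{thebibliography}
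\end{document}
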